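\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OOO}{\mathscr O}
\newcommand{\RRR}{\mathscr R}
\newcommand{\QQQ}{\mathscr Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\muu}{\boldsymbol\mu}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\type}[1]{$\mathrm{#1}$}
\newcommand{\E}[1]{\textup{(E#1)}}
\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Set-up}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{computation}[subsection]{Computation}
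\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{case}[subsection]{}

\title[Equations of contractions of type (IIA)]{Equations of threefold extremal contractions\\ of type \type{(IIA)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,C)$ be a threefold extremal curve germ whose central curve, possibly reducible, has a component of type \type{(IIA)} and none of type \type{(IIB)}. We prove that $X$ is an open subset of a $\QQ$-conic bundle from one of two explicit families in $\PP(1,1,1,2,3,4)\times\CC^2$, and we prove the converse. This gives equations for all such germs, whether flipping, divisorial or of fiber type. When $C$ is irreducible and the general hyperplane section is not normal, it replaces the two dual graphs of Mori and Prokhorov with a single normal form for the threefold.
\end{abstract}
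\maketitle

\section{Introduction}
Let $X$ be an analytic threefold with terminal singularities, regarded as a germ along a compact reduced curve $C$. The pair $(X,C)$ is an \emph{extremal curve germ} if $C$ is the reduced fiber of a contraction $f:(X,C)\to(Z,o)$ for which $-K_X$ is relatively ample. Such a contraction is flipping, divisorial, or a $\QQ$-conic bundle over a surface. Each component of $C$ has a local type; see \cite{Mori88}, \cite{MP08}. The types that occur at a \type{cAx/4} point are \type{(IIA)}, \type{(IIB)} and \type{(II^\vee)}.

Germs of type \type{(IIA)} with irreducible $C$ have been classified by the dual graph of a general member $H\in|\OOO_X|_C$, that is, of a general principal divisor containing $C$. Flips are treated in \cite[Ch.~7]{KM92}, and the other germs with normal $H$ in \cite{IIA1}. For non-normal $H$, Mori and Prokhorov \cite[Th.~1.1]{IIA2} show that there are two graphs, one for divisorial contractions and one for $\QQ$-conic bundles. For reducible $C$, they list the possible combinations of types in \cite{MP24}. These results do not give equations for $X$, except in examples.

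In this paper we find the threefolds themselves. We make no assumption on $H$, on the kind of contraction, or on the number of components.

\begin{construction}\label{families}
Put $\OOO=\CC\{u,v\}$ and $\QQQ=\OOO x^2+\OOO xy$. A bar denotes reduction modulo $(u,v)$. Fix $k\ge1$, and choose quadratic forms $q,b,r,\lambda$ in $x,y$ in one of the following ways.
\begin{itemize}
\item[(A)] $q\in y^2+\QQQ$, \ $b,\lambda\in\QQQ$, \ $r=v\lambda$.
\item[(B)] $q=yy'+uq_1+vq_2$, \ $b=yb_1+ub_2$, \ $r=xy'+v\lambda$, where $y'=y+cx$, $c\in\CC$, $b_1\in\CC x$, and $q_1,q_2,b_2,\lambda\in\QQQ$.
\end{itemize}
We require \emph{nondegeneracy}: in (A), $y$ does not divide both $\bar q$ and $\bar b$; in (B), $c\ne0$.

Give $x,y,z,s,t,w$ the degrees $1,1,1,2,3,4$, and put $p=q+u^ks$. Define $V\subset\PP(1,1,1,2,3,4)\times(\CC^2_{u,v},0)$ by
\[
\begin{array}{ll@{\qquad}ll}
\E1& yz=vs+ub, & \E6& uw=s^2-\lambda y^2+xe_1,\\
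\E2& z^2=up+vr, & \E7& vw=yt-bs+xe_2,\\
\E3& ut=sz-ry, & \E8& zw=st-\lambda by+xe_3,\\
\E4& vt=yp-bz, & \E9& pw=t^2-\lambda b^2+xe_4.\\
\E5& zt=sp-rb,
\end{array}
\]
In (A) all the $e_i$ are zero. In (B) we put $p_1=q_1+u^{k-1}s$, $\varphi=b_1b+b_2z$, $\psi=t+b_1s$, and
\begin{align*}
e_1&=yq_2-\psi, & e_3&=bq_2+b_2r-p_1s-b_1t,\\
e_2&=\varphi-yp_1, & e_4&=q_2\varphi+y'b_2s-p_1\psi.
\end{align*}
Let $V_0$ be the reduced fiber over the origin. Its components are listed in \ref{fiber}. They all pass through $P=(0:\dots:0:1)$. All but at most one of them are \emph{lines}, by which we mean closures of curves in the chart $x=1$ along which only $w$ varies.
\end{construction}

\begin{theorem}\label{main}
Let $(X,C)$ be an extremal curve germ such that $C$ has a component of type \type{(IIA)} and no component of type \type{(IIB)}. Then there is a threefold $V$ as in \textup{\ref{families}}, with isolated singularities, such that $(X,C)$ is isomorphic to the germ of $V$ along a union of components of $V_0$. This union is all of $V_0$ exactly when $f$ is a $\QQ$-conic bundle.

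Conversely, every $V$ as in \textup{\ref{families}} with isolated singularities is a $\QQ$-conic bundle. Its only non-Gorenstein point is $P$, which is of type \type{cAx/4} and axial multiplicity $2k+1$. The germ of $V$ along any union of components of $V_0$ that contains a line is an extremal curve germ of the above kind.
\end{theorem}

In particular, every flipping or divisorial germ of type \type{(IIA)} lies in a $\QQ$-conic bundle. In the situation of \cite[Th.~1.1]{IIA2} the result takes the following form.

\begin{theorem}\label{nonnormal}
The extremal curve germs of type \type{(IIA)} with irreducible $C$ and non-normal general $H\in|\OOO_X|_C$ are exactly the germs $(V,C)$, where $V$ is a member of \textup{(A)} with isolated singularities such that
\[
\bar q=(y-y_0x)^2,\qquad \bar\lambda=0\qquad(y_0\in\CC),
\]
and $C$ is the unique line in $V_0$.
\begin{enumerate}
\item[(i)] If $y_0\ne0$, then $f$ is divisorial. It is the weighted $(1,1,4,2,0)$-blowup of
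\[
Z=\{z_3=z_2^2+z_4z_5^k+z_1g_1,\quad z_3z_5=z_4^2+z_1g_3\}\subset\CC^5,
\]
where $g_i$ has weighted order at least $i$.
\item[(ii)] If $y_0=0$, then $f$ is the $\QQ$-conic bundle $V\to\CC^2$.
\end{enumerate}
There is a singular point $R\ne P$ if and only if $\partial q/\partial v\neq0$ at $(x,y,u,v)=(1,y_0,0,0)$. It is then unique and isomorphic to $\xi_1\xi_2+\xi_3^2+\xi_4^m=0$. In both \textup{(i)} and \textup{(ii)}, every $k\ge1$ occurs without $R$, and every pair $k\ge1$, $m\ge2$ occurs.
\end{theorem}

\begin{remark}\label{uniqueness}
The data in \ref{families} are not unique. Outside $V_0$, the threefold $V$ is the conic bundle defined by the ternary form
\begin{equation}\label{Q}
Q=v(z^2-uq-vr)-u^{k+1}(yz-ub).
\end{equation}
Two of the $\QQ$-conic bundles $V$ are isomorphic if and only if their forms are equivalent under $\operatorname{Aut}\OOO$, $\operatorname{GL}_3(\OOO)$ and multiplication by units. Indeed, $Q$ generates the quadratic relations among the basis $x,y,z$ of $H^0(-K_V)$, and $V\setminus V_0$ determines the anticanonical algebra.
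\end{remark}

We treat $\QQ$-conic bundles in Section~\ref{sec-cb} by lifting the anticanonical algebra from a member of $|-K_X|$. This is the graded ring method of Reid. It was used for $\QQ$-conic bundles of index two in \cite[\S12]{MP08}; related descriptions of flips and divisorial contractions are in \cite{Brown} and \cite{Ducat}. The equations (A) are an instance of the extrasymmetric format \cite[\S9.1]{BKR}. The birational case is reduced to the previous one in Section~\ref{sec-bir}, by attaching new components to $C$. Theorem~\ref{nonnormal} is proved in Section~\ref{sec-nn}. Computations with the equations are collected in the Appendix.

\section{Preliminaries}
\begin{setup}\label{setup}
We consider extremal curve germs $(X,C)$ together with a divisor $D\in|-K_X|$ satisfying the following conditions.
\begin{enumerate}
\item[(i)] $D\cap C$ is a single point $P$, of type \type{cAx/4}.
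\item[(ii)] The index-one cover $X^\sharp$ at $P$ is a hypersurface $\{\alpha=0\}$ in coordinates $x,y,s,t$ of $\muu_4$-weights $1,1,2,3$, and
\[
D^\sharp=\{x=0,\ t^2=y^2+s^{2k+1}\},\qquad k\ge1.
\]
\item[(iii)] Some component $C_1$ is of type \type{(IIA)} and has $D\cdot C_1=1/4$.
\end{enumerate}
For a germ as in Theorem~\ref{main}, a general $D$ has these properties. For irreducible $C$ see \cite[2.3, 2.4]{IIA2}. For reducible $C$, \cite[Th.~1.1]{MP24} and the discussion following it show that $D\cap C=\{P\}$ and that $D$ is a general anticanonical divisor of the singularity $(X,P)$.
\end{setup}

\begin{case}\label{elephant}
On $D^\sharp$ put $u=s^2$ and $v=yt$. Then $\OOO_{D^\sharp}$ is free over $\CC\{u,v\}$, and its parts of weights $0,1,2,3$ have the bases
\begin{equation}\label{bases}
\{1,\ y^2s\},\qquad\{y,\ st\},\qquad\{y^2,\ s\},\qquad\{t,\ ys\}.
\end{equation}
With $\sigma=s(y^2+t^2)$ we get $D=\{\sigma^2=u(4v^2+u^{2k+1})\}$, a point of type \type{D_{2k+3}}. A general hyperplane section $\Delta$ of $D$ is an ordinary cusp. The pair $(D,\frac12\Delta)$ is lc, because the fundamental cycle has coefficients at most $2$.

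By inversion of adjunction \cite[Th.~5.50]{KM98}, $(X,D)$ is plt. As $K_X+D$ is Cartier, this pair is canonical. Likewise $(X,D+\{s=0\})$ is lc at $P$, since $s=0$ is the toric boundary of $D^\sharp$.
\end{case}

\begin{case}
Put $\RRR_n=H^0(X,\OOO_X(nD))$. Multiplication by $x^n$ embeds $\RRR_n$ in the part of weight $n$ of $\OOO_{X^\sharp,P}$. Accordingly, we denote the canonical element of $\RRR_1$ by $x$.

Since $R^1f_*\OOO_X=0$ and $D\to Z$ is finite, induction gives $R^1f_*\OOO_X(nD)=0$ for $n\ge0$. If $f$ is birational, this also holds for $n=-1$ by Grauert--Riemenschneider vanishing. Hence
\begin{equation}\label{restriction}
\RRR_n/x\RRR_{n-1}=(\OOO_{D^\sharp})_{\text{weight }n}
\end{equation}
for $n\ge1$, and also for $n=0$ if $f$ is birational.
\end{case}

\section{Case of $\QQ$-conic bundles}\label{sec-cb}
In this section $(X,C)$ is a $\QQ$-conic bundle as in \ref{setup}. We show that it is one of the threefolds $V$.

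\begin{case}
Because of \ref{setup}(iii), the base $Z$ is smooth \cite[Th.~1.2]{MP08}, \cite[Th.~1.3]{MP08b}. The map $D\to Z$ is a double cover, branched over a curve of type \type{D_{2k+3}}. In suitable coordinates $u,v$ on $Z$, it is therefore isomorphic to the double cover in \ref{elephant}. The isomorphism lifts to $D^\sharp$, which is the maximal abelian cover of $D$ unramified outside $P$. If the lift interchanges the weights $1$ and $3$, we compose it with $(y,s,t)\mapsto(t,-s,y)$. Thus we may assume that
\[
\RRR_0=\OOO,\qquad u|_{D^\sharp}=s^2,\qquad v|_{D^\sharp}=yt.
\]

Let $y,z,s,t,w$ be any elements of $\RRR=\bigoplus_{n\ge0}\RRR_n$, of degrees $1,1,2,3,4$, that restrict to $y,st,s,t,1$. By \eqref{bases} and \eqref{restriction}, $\RRR$ is a free $\OOO[x,w]$-module with basis
\begin{equation}\label{eight}
1,\quad y,\quad z,\quad y^2,\quad s,\quad t,\quad ys,\quad y^2s.
\end{equation}
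The elements $x,y,s,t$ are coordinates at $P$. There are relations
\begin{equation}\label{two}
yz=vs+xl_1,\qquad z^2=uy^2+u^{k+1}s+xl_2,\qquad l_1,l_2\in\RRR_1.
\end{equation}
Adding multiples of $x$ first to $z$ and then to $y$, we arrange that $l_1,l_2\in\OOO x+\OOO y$.

Filter $\OOO_{X^\sharp,P}$ by giving $x,y,s,t$ the degrees $1,1,2,3$. A semi-invariant of weight $j$ involves only degrees $\equiv j\bmod4$. In particular $u$ and $v$ have order at least $4$. The associated graded ring is
\[
G=\CC[x,y,s,t]/(\alpha_2),
\]
where $\alpha_2(x,y)$ is a quadratic form congruent to $y^2$ modulo $x$.
\end{case}

\begin{lemma}\label{lbar}
One has $\bar l_1=\bar l_2=0$, and $z$ has order at least $5$.
\end{lemma}
\begin{proof}
Write $z=\gamma x+z'$ with $\gamma\in\CC$ and $z'=st+xg$, where $g$ is an invariant vanishing at $P$. The degree $2$ parts of \eqref{two} give $\bar l_1=\gamma y$ and $\bar l_2=\gamma^2x$. The second relation becomes
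\[
2\gamma xz'+z'^2=uy^2+u^{k+1}s+x(l_2-\bar l_2).
\]
Its degree $6$ part, taken modulo $(x,y)^2$, reads $2\gamma xst=0$. So $\gamma=0$.
\end{proof}

\begin{proposition}\label{cb}
$X$ is isomorphic to one of the threefolds $V$ of \textup{\ref{families}}.
\end{proposition}
\begin{proof}
Absorb into $s$ the terms of $xl_1$ that are divisible by $v$. By Lemma~\ref{lbar}, the relations \eqref{two} then take the form \E1, \E2 with $b,r,q-y^2\in\QQQ$. Here $b$ has coefficients in $\CC\{u\}$, and we may take $r$ with coefficients in $\CC\{v\}$. Write $r=\bar r+v\lambda$.

The sequence $u,v$ is regular on $\RRR$. By \eqref{id1}, there is an element $t\in\RRR_3$ satisfying \E3--\E5. By \E4 it restricts to $t$ on $D^\sharp$, so we use it as our generator. The degree $3$ part of \E3 and the degree $4$ part of \E5 give
\[
\bar ry=0,\qquad s\bar q=\bar r\bar b\qquad\text{in }G.
\]
Hence $\alpha_2=\bar q$, and $\bar q$ divides both $\bar ry$ and $\bar r\bar b$.

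If $\bar r=0$, the data have the form (A). Suppose that $\bar r\ne0$. Since $x$ divides $\bar r$ but not $\bar q$, we get $\bar q=yy'$ with $y'=y+cx$, and $\bar r$ is proportional to $xy'$. It follows that $y$ divides $\bar b$. After rescaling $x$, the data have the form (B).

In either case \eqref{id2} provides $w\in\RRR_4$ satisfying \E6--\E9. By \E6 it restricts to $1$. By \ref{free}, the algebra defined by the nine equations is also free over $\OOO[x,w]$ with basis \eqref{eight}. So it equals $\RRR$, and $X=\Proj\RRR=V$. The data are nondegenerate by \ref{degenerate}.
\end{proof}

\section{Birational case}\label{sec-bir}
In this section $(X,C)$ is as in \ref{setup} and $f$ is birational. We prove the following.

\begin{proposition}\label{attach}
There is an extremal curve germ $(X^+,C^+)$ as in \textup{\ref{setup}} such that $C^+$ is the union of $C$ and one more component, and the germ of $X^+$ along $C$ is $(X,C)$.
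\end{proposition}

\begin{case}
By \ref{setup}(iii), we may choose the coordinates in \ref{setup}(ii) so that $C_1^\sharp$ is the $x$-axis. The threefold $Z$ has rational singularities, and it is smooth outside $o$ by \cite{Cut}. By \eqref{restriction}, $D$ maps isomorphically onto $D_Z=f(D)$. We have $K_X+D=f^*(K_Z+D_Z)\sim0$. Let $\Omega$ be a meromorphic $3$-form on $X$ with divisor $-D$.

Let $\mm$ be the maximal ideal of $o$. Take a log resolution $\pi:Y\to X$ of $D$ and $\mm\OOO_X$ that is an isomorphism outside $C$. Write
\[
\mm\OOO_Y=\OOO_Y(-M),\qquad K_Y+D_Y=\pi^*(K_X+D)+\Theta,\qquad\Theta\ge0.
\]
Let $h$ be a general linear combination of generators of $\mm$. The surface $S=\{h=0\}\subset Z$ is normal, and $f$ is an isomorphism over a neighborhood of $S\setminus\{o\}$. The proper transform $S_Y$ is a resolution of $S$. Put $\Delta=S\cap D_Z$, and let $\omega$ be the residue of $\Omega/h$ along $S$. Its divisor is $-\Delta$ on $S$ and $(\Theta-M-D_Y)|_{S_Y}$ on $S_Y$.

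Every section of $\omega_S$ has the form $g\omega$ with $g$ vanishing on $\Delta$, hence at $o$. Such a form is regular on $S_Y$. So $S$ has a rational singularity.

Let $\tilde S$ be the minimal resolution of $S$ if $S$ is singular, and the blowup of $o$ otherwise. Then $S_Y$ dominates $\tilde S$, and $\mm\OOO_{\tilde S}=\OOO_{\tilde S}(-F)$, where $F=\sum m_iE_i$ is the fundamental cycle \cite{Artin}. Each $E_i$ is the image of a component of $G_i\cap S_Y$, where $G_i$ is a component of $M$ of multiplicity $m_i$. Put $a_i=\ord_{G_i}D\in\frac14\ZZ$. Let $\tilde\Delta$ be the proper transform of $\Delta$; then $F\cdot\tilde\Delta=2$.
\end{case}

\begin{lemma}\label{anticanonical}
The divisor of $\omega$ on $\tilde S$ is $-\tilde\Delta-F$. Each $G_i$ has center $P$ on $X$ and discrepancy $a_i>0$ over $X$. Moreover $m_i\le2$.
\end{lemma}
\begin{proof}
Write the divisor as $-\tilde\Delta-F'$. Then $F-F'$ is the image of $\Theta|_{S_Y}$, so $F'\le F$. If $S$ is smooth, then $F'=F$ because $\Delta$ has multiplicity $2$. Otherwise
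\[
F'\cdot E_i=-(K_{\tilde S}+\tilde\Delta)\cdot E_i\le0,
\]
with strict inequality for some $i$. By minimality of the fundamental cycle, $F'\ge F$.

Thus $F'=F$, and no $G_i$ occurs in $\Theta$. So the discrepancy of $G_i$ over $X$ is $a_i$. It is positive since $X$ is terminal, and therefore the center of $G_i$ lies in $D\cap C=\{P\}$. Finally, $(Z,D_Z+\frac12S)$ is lc by \ref{elephant} and inversion of adjunction. This gives $m_i\le2$.
\end{proof}

The next lemma is the only step of this section that uses $C_1$.

\begin{lemma}\label{degree}
Suppose that $\tilde\Delta$ meets a curve $E_0$ with $m_0=2$. Then $d:=-F\cdot E_0\le1$.
\end{lemma}
\begin{proof}
Assume that $d\ge2$. Put $a=a_0$, and extend $\nu=\ord_{G_0}$ to semi-invariants by $\nu(g)=\nu(g^4)/4$. Then $\nu(x)=a$, and $\nu(g)\equiv ja\bmod\ZZ$ if $g$ has weight $j$.

\emph{Step 1: $a=1/2$ and $\nu(s)=1$.}
The divisor $\tilde\Delta+\sum a_iE_i$ is nef, since it is the image of $\pi^*D|_{S_Y}$. As $F\cdot\tilde\Delta=2$, the curve $\tilde\Delta$ meets only $E_0$. So the cycle $\sum a_iE_i-\frac a2F$, which does not contain $E_0$, has non-negative degree on every other $E_i$. By negative definiteness, $a_i\le am_i/2$ for all $i$. Some $m_i$ equals $1$, because $m_i\le2$ and $F/2$ is not integral. Hence $a\ge1/2$.

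Take a second general $h'\in\mm$, and let $W=\{h=h'=0\}\subset X$. Then $D\cdot W=2$, the multiplicity of $D$. The curve $W$ contains $C$ and the images of $d$ branches crossing $E_0$ at general points. Each of these branches has intersection number $a$ with $D$. Thus $da<2$, and $a\le3/4$.

Modulo $x$, the quadratic parts of $\alpha,h,h'$ span $\langle t^2-y^2,\,s^2,\,yt\rangle$. So the tangent cone of $W^\sharp$ meets $x=0$ only at the origin. Applied to the above branches, this gives $\nu(y),\nu(s),\nu(t)\ge a$. On the other hand $\nu(s)\le1$, because $(X,D+\{s=0\})$ is lc. Since $\nu(s)\equiv2a\bmod\ZZ$, we get $a=1/2$ and $\nu(s)=1$.

\emph{Step 2: $\nu(t)\ge3/2$ and $\nu(y)\ge3/2$.}
Both values lie in $\frac12+\ZZ$. The log discrepancy of $G_0$ over $X$ is $3/2$. For any semi-invariant coordinates $\xi_1,\dots,\xi_4$, the form $d\xi_1\wedge d\xi_2\wedge d\xi_3/(\partial\alpha/\partial\xi_4)$ generates $\omega_{X^\sharp}$. Therefore
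\begin{equation}\label{discrepancy}
\tfrac32\ge\nu(\xi_1)+\nu(\xi_2)+\nu(\xi_3)-\nu(\partial\alpha/\partial\xi_4).
\end{equation}
Suppose that $\nu(t)=1/2$. Then $\nu(\partial\alpha/\partial t)=1/2$. By \eqref{restriction}, some $g\in\mm$ restricts to $yt$ on $D^\sharp$. It has the form $t(y+\beta x)$ plus terms of value at least $2$, and $\nu(g)\ge m_0=2$. So $\nu(y+\beta x)\ge3/2$. This contradicts \eqref{discrepancy} for the coordinates $x,\,y+\beta x,\,s,\,t$. Hence $\nu(t)\ge3/2$.

Since $\alpha$ vanishes on the $x$-axis, up to a constant factor it equals $y(y+cx)$ plus terms of value at least $3$. So one of the two factors has value at least $3/2$. If $c\ne0$, the other has value $1/2$, and then $\nu(\partial\alpha/\partial y)=1/2$. This contradicts \eqref{discrepancy} for $x,s,t,y$. Thus $c=0$ and $\nu(y)\ge3/2$.

\emph{Step 3.}
Elements of $\mm$ are invariants vanishing on the $x$-axis. By Step 2, up to terms of value greater than $2$, they are linear combinations of $xt$, $x^2s$ and $s^2$. Let $s_0,t_0\in\CC(G_0)$ be the restrictions of $s/x^2$ and $t/x^3$. The generators of $\mm$ define a free subsystem of $\bigl|-M|_{G_0}\bigr|$, and the corresponding morphism factors through the rational map $(t_0:s_0:s_0^2)$. Since $M^2\cdot G_0\ge d>0$, the functions $s_0,t_0$ are algebraically independent, the image is a plane, and
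\[
d\le M^2\cdot G_0=[\CC(G_0):\CC(s_0,t_0)].
\]
Algebraic independence also shows that $\nu$ is the monomial valuation with weights $(\frac12,1,\frac32)$ on $\CC\{x,s,t\}$. On invariants this valuation takes only even values, and its residue field is $\CC(s_0,t_0)$. So $G_0$ is ramified in the double cover $(X,P)\to\CC^3_{x,s,t}/\muu_4$, and its residue degree is $1$. We obtain $d\le1$, a contradiction.
\end{proof}

\begin{lemma}\label{tail}
There is a curve $E_j$ with $m_j=1$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $F\cdot E_j<0$.
\item[(b)] $F\cdot E_j=\tilde\Delta\cdot E_j=0$, \ $E_j^2=-2$, and $E_j$ meets just one other curve $E_0$, for which $F\cdot E_0<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that no curve satisfies (a). Then $S$ is singular. Take $E_0$ meeting $\tilde\Delta$. By Lemma~\ref{anticanonical}, $F\cdot E_0=-(K_{\tilde S}+\tilde\Delta)\cdot E_0<0$. So $m_0=2$ and $\tilde\Delta\cdot E_0=1$. Lemma~\ref{degree} gives $F\cdot E_0=-1$, whence $E_0^2=-2$.

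The multiplicities of the neighbors of $E_0$ therefore add up to $3$. As they are at most $2$, some neighbor $E_j$ has $m_j=1$. We have $F\cdot E_j=\tilde\Delta\cdot E_j=0$, so $E_j^2=-2$. The multiplicities of its neighbors add up to $2$, and thus $E_0$ is the only one.
\end{proof}

\begin{construction}
Let $\Gamma\subset\tilde S$ be a small disc crossing $E_j$ transversely at a general point $e$. Its image in $X$ passes through $P$, by Lemma~\ref{anticanonical}. Let $T$ be the total space of $\OOO_{\PP^1}(-1)$, with zero section $\Gamma^+$. Identify a neighborhood of $e$ with an open subset of $T$ so that $\Gamma$ becomes a disc in $\Gamma^+$. We obtain a smooth surface germ $\tilde S^+$ along $\Gamma^+\cup\bigcup E_i$, with $(\Gamma^+)^2=-1$.

Choose a thin annulus around $e$ in $\Gamma$. Coordinates of $\tilde S$ at $e$ extend to a Stein neighborhood of this annulus in $Z$. Together with $h$, they identify a smaller neighborhood with an open subset of $T\times\CC$. Along this set, glue a neighborhood in $Z$ of the inner disc to a neighborhood in $T\times\CC$ of the outer disc of $\Gamma^+\times\{0\}$. Do the same for $X$, which is isomorphic to $Z$ near the annulus.

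The result is a proper morphism of germs $X^+\to Z^+$. Here $X^+$ is a germ along the union $C^+$ of $C$ and the image of $\Gamma^+$, and it is smooth outside $C$. The function $h$ extends to $Z^+$, and $\tilde S^+$ resolves the surface $S^+=\{h=0\}$.

The divisor $K_{X^+}+D$ is Cartier. Taking residues identifies its pull-back to $\Gamma^+$ with the restriction of $K_{\tilde S^+}+\tilde\Delta+F$: this is adjunction away from $e$, and at $e$ the generator $\Omega$ goes to the generator $\omega$. Hence
\begin{equation}\label{trivial}
(K_{X^+}+D)\cdot\Gamma^+=(K_{\tilde S^+}+\tilde\Delta+F)\cdot\Gamma^+=-1+0+1=0.
\end{equation}
So $-K_{X^+}\equiv D$ has positive degree on every component of $C^+$.
\end{construction}

\begin{proof}[Proof of Proposition~\textup{\ref{attach}}]
It is enough to find a contraction of $Z^+$ whose central fiber is the image of $\Gamma^+$. Indeed, $(X^+,C^+)$ is then an extremal curve germ. Moreover $K_{X^+}+D\sim0$, because a line bundle on such a germ is determined by its degrees \cite[Cor.~1.3]{Mori88}, \cite[\S2]{MP08}.

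Put $N=F+\Gamma^+$ in case (a) of Lemma~\ref{tail}, and $N=F+E_j+2\Gamma^+$ in case (b). Then
\[
N\cdot\Gamma^+=0,\qquad N\cdot E_i\le0\quad\text{for all }i,\qquad N\cdot\tilde\Delta=2.
\]
There are two cases.

Suppose that $N\cdot E_i<0$ for some $i$. Then the support of $N$ is negative definite, so it is contracted by a birational morphism $g$. By \eqref{trivial} and Lemma~\ref{anticanonical}, $-\tilde\Delta-F\equiv K_{\tilde S^+}$, so $R^1g_*\OOO(-\tilde\Delta-F)=0$. Also $H^1(\OOO_{\tilde\Delta+F})=0$, since $S$ has a rational singularity. Thus $R^1g_*\OOO=0$, and the same holds for the induced contraction of $S^+$. A birational contraction with this vanishing extends to deformations \cite[11.4]{KM92}. In particular it extends to $Z^+$.

Suppose now that $N$ is numerically trivial. Then $K_{\tilde S^+}\cdot N=-2$. Contracting $(-1)$-curves one at a time, we see that $N$ is the total transform of a smooth rational curve of self-intersection zero. So $N$ is a fiber of a rational curve fibration, which descends to $S^+$. Its scheme fiber $\Lambda\subset S^+$ satisfies $H^0(\OOO_\Lambda)=\CC$ and $H^1(\OOO_\Lambda)=0$.

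We finish as in \cite[4.8]{IIA2}. The embedding $\Lambda\subset Z^+$ is regular. Its normal bundle is an extension of $\OOO_\Lambda$ by $\OOO_\Lambda$, hence trivial. So the Douady space of $Z^+$ is smooth of dimension $2$ at $[\Lambda]$. The map from the universal family to $Z^+$ is the identity on $\Lambda$ and an isomorphism on conormal sheaves. It is therefore an embedding near $\Lambda$, and so an isomorphism, since $Z^+$ is a normal threefold. This gives the required contraction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
A birational germ as in \ref{setup} has at most eight components. Indeed, each of them has $D\cdot C_i\ge1/4$, while $D\cdot C\le D\cdot\{h=h'=0\}=2$ for general $h,h'\in\mm$. So finitely many applications of Proposition~\ref{attach} lead to a $\QQ$-conic bundle, and Proposition~\ref{cb} applies to it.

The converse follows from Proposition~\ref{terminal}, together with the fact that the germ along a proper connected subcurve of the central fiber is a birational extremal curve germ \cite[Lemma~2.2]{MP21}.
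\end{proof}

\section{Case of non-normal $H$}\label{sec-nn}
In this section we prove Theorem~\ref{nonnormal}. By Theorem~\ref{main}, $(X,C)$ is the germ of some $V$ along a line. Let $y_0$ be the value of $y/x$ on $C$, and let $I$ be the ideal of $C$.

\begin{lemma}\label{criterion}
A general $H$ is non-normal if and only if $V$ belongs to \textup{(A)}, $\bar q=(y-y_0x)^2$, and $\bar\lambda=0$.
\end{lemma}
\begin{proof}
The surface $H$ is Cohen--Macaulay and smooth outside $C$. So it is non-normal exactly when $H^0(I)=H^0(I^{(2)})$. If this holds, then $du$ and $dv$ vanish on $V$ at a general point of $C$. We compare this with the relations in \ref{jacobian}.

In case (iv) the single relation involves $dz$, so $du\ne0$. In case (ii) both relations must lie in the span of $du$ and $dv$. The first shows that $y_0$ is a double root of $\bar q$, which excludes (B). The second is then $w\,du-2s\,ds+d(\lambda y^2)$. So $s=0$ on $C$, and $\bar\lambda$ vanishes doubly at $y_0$. In case (iii) the relation must be proportional to $dv$ for all $w$. This gives $t=0$ on $C$, and both $\bar q$ and $\bar\lambda$ vanish doubly at $y_0=0$. In either case $\bar\lambda=0$, because $x$ divides $\bar\lambda$.

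Conversely, under these conditions \ref{jacobian} shows that $u,v\in I^{(2)}$. Put $\beta=\bar b(1,y_0)$. Equations \E8 and \E7 give
\[
z\in I^{(2)},\qquad y_0t-\beta xs\in I^{(2)}.
\]
So at every point of $C$, after passing to the cover at $P$, the sheaf $I/I^{(2)}$ has the basis $y-y_0x,\ s$ if $y_0\ne0$, and the basis $y,\ t$ if $y_0=0$. These elements have positive degree. Hence the coefficients of a global section are forms of negative degree on $C=\PP(1,4)$, and $H^0(I/I^{(2)})=0$.
\end{proof}

From now on we assume the conditions of Lemma~\ref{criterion}. By \ref{fiber}, $V_0=C$ if $y_0=0$, and $V_0=C\cup C^\vee$ otherwise. This proves \ref{nonnormal}(ii).

\begin{lemma}\label{eta}
If $y_0\ne0$, then $f$ is divisorial, and $\RRR_{-1}=\eta\RRR_0$ for an element $\eta$ whose linear part at $P$ is $t$.
\end{lemma}
\begin{proof}
Substituting $v=u^{k+1}\kappa$ in \eqref{Q} gives
\[
Q/u^{k+1}=\kappa z^2-yz+u(b-\kappa q)-u^{2k+2}\kappa^3\lambda.
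\]
The determinant of this form is $-\frac u4\bigl(\bar b(1,0)-\kappa y_0^2+O(u)\bigr)$. It vanishes identically for some $\kappa\in\CC\{u\}$. For this $\kappa$ the form splits over $\CC\{u\}$ as $-ll'$, with $l\equiv z$ and $l'\equiv y-\kappa z$ modulo $u$. So the divisor of $v'=v-u^{k+1}\kappa$ on $V$ is $E+E'$, where $E$ and $E'$ are swept out by the curves $l=0$ and $l'=0$ in the fibers. These curves meet $D$, so both surfaces contain $P$.

The divisor $\{l'=0\}$ meets $C$ only at $P$. On the cover it has a point of type \type{A_{2k}} there, because $y_0\ne0$. Thus it is reduced and irreducible near $C$, and coincides there with $E'$. Hence $\eta=v'/l'$ belongs to $\RRR_{-1}$ and has divisor $E$. The quadratic part of $v'$ at $P$ is $yt$, so the linear part of $\eta$ is $t$.

In particular $E$ does not contain $C^\vee$. The curves sweeping out $E$ therefore degenerate to a cycle supported on $C$, and $f$ contracts them. Every section of $K_X$ vanishes on these curves, and so is divisible by $\eta$.
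\end{proof}

\begin{case}\textbf{Proof of \ref{nonnormal}(i).}
Take $\eta$ as the coordinate $t$ on $D^\sharp$. After Weierstrass preparation and completing the square in $y$, the equation of $D^\sharp$ reads $y^2=\varepsilon_1t^2+\varepsilon_2s^{2k+1}$ with invariant units $\varepsilon_i$. Rescaling $y$ and $s$ restores the form \ref{setup}(ii). Using \eqref{restriction}, choose new elements $u,y,s,w$ of degrees $0,1,2,4$ that restrict to $s^2,y,s,1$. Put
\[
(z_1,\dots,z_5)=(x\eta,\ y\eta,\ w\eta^4,\ s\eta^2,\ u).
\]
By Lemma~\ref{eta}, $z_1$ generates the ideal of $D_Z$. The functions $z_2,z_4,z_5$ generate the maximal ideal of $D_Z$. So the $z_i$ embed $Z$ in $\CC^5$.

By \eqref{bases}, \eqref{restriction} and induction, $\RRR_n$ is generated over $\OOO_Z$ by the monomials of degree $n$ in $x,y,s,w,\eta$. Hence $\eta^n\RRR_n$ is the ideal generated by the monomials in the $z_i$ of $(1,1,4,2,0)$-weight at least $n$. Thus $f$ is the stated weighted blowup. Finally,
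\[
w\eta^2-y^2-u^ks\in x\RRR_1,\qquad uw-s^2\in x\RRR_3.
\]
Multiplying by $\eta^2$ and $\eta^4$ gives the two equations in \ref{nonnormal}(i). Modulo $z_1$ they define $D_Z$, so they define $Z$.
\end{case}

\begin{case}\textbf{The second singular point.}\label{second}
Let $q_u,q_v,\lambda_u,\lambda_v$ be the partial derivatives at $(x,y,u,v)=(1,y_0,0,0)$. Put
\[
J(w)=q_vw+\beta^2\lambda_v+y_0^2(q_v\lambda_u-q_u\lambda_v).
\]
For $y_0=0$, the relation in \ref{jacobian}(iii) is $J\,dv$. For $y_0\ne0$, the relations in \ref{jacobian}(ii) are, up to sign,
\[
(y_0q_u-\beta^2/y_0)\,du+y_0q_v\,dv,\qquad(w+y_0^2\lambda_u)\,du+y_0^2\lambda_v\,dv,
\]
and their determinant is $-y_0J$. So the singular points on $C\setminus\{P\}$ are the zeros of $J$. As the singularities are isolated, $J\not\equiv0$. Thus there is one such point $R$ if $q_v\ne0$, and none otherwise.

Let $w_0$ be the root of $J$. If $y_0=0$, the local equation at $R$ in the coordinates $v,y,t,w$ contains $(w-w_0)v$, and it restricts to $-t^2$ on $v=y=0$. If $y_0\ne0$, eliminate $v$ by \E4. The equation in $u,y,s,w$ then contains $(w-w_0)u$, and it restricts to $-s^2$ on $u=y-y_0=0$. In both cases the quadratic part has rank at least $3$, so $R$ has the stated form.
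\end{case}

The following example completes the proof of Theorem~\ref{nonnormal}.

\begin{example}
Fix $k\ge1$. Take either $y_0=0$ and $b=x^2$, or $y_0=1$ and $b=0$. Put $\xi=y-y_0x$. The choice
\[
q=\xi^2+y_0ux^2,\qquad\lambda=vx^2
\]
gives $J=\pm1$, so there is no point $R$. For $m=2i+e$ with $i\ge1$ and $e\in\{0,1\}$, take instead
\[
q=\xi^2+vx^2,\qquad\lambda=v^i\xi^ex^{2-e}.
\]

If $y_0=1$, then \E4 gives $v=-\xi^2-u^ks+v^2w/y^2$. Equation \E6 becomes $uw-s^2\pm\xi^m+\cdots=0$, where the omitted terms have higher weight for $\operatorname{wt}(\xi,s,u,w)=(1,\frac m2,m-\frac12,\frac12)$.

If $y_0=0$, use $p$ as a coordinate in place of $v=p-\xi^2-u^ks$. For $m=2$, equation \E9 has a node at $w=-1$. For $m\ge3$ it becomes $pw-t^2\pm\xi^m+\cdots=0$, with $\operatorname{wt}(\xi,t,p,w)=(1,\frac m2,\frac52,m-\frac52)$. In all cases $R$ has the exponent $m$.

Now add $c_1u^nx^2$ to $b$ and $c_2v^nx^2$ to $\lambda$, with $n\gg0$ and general constants $c_1,c_2$. This changes neither $J$ nor the type of $R$. By \eqref{Q} and Bertini's theorem, $V$ becomes smooth where $x\ne0$ and $(u,v)\ne0$. It is also smooth along $C^\vee\setminus\{P\}$, and along the smooth Cartier divisor $\{x=0\}\setminus\{P\}$. So its singularities are isolated.
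\end{example}

\section{Appendix}
Here we study the equations \E1--\E9. Nondegeneracy is not assumed in \ref{identities}--\ref{degenerate}.

\begin{computation}\label{identities}
Equations \E1 and \E2 imply
\begin{equation}\label{id1}
u(yp-bz)=v(sz-ry),\qquad z(yp-bz)=v(sp-rb).
\end{equation}
Let $W_6,\dots,W_9$ be the right-hand sides of \E6--\E9. Then \E1--\E5 imply
\begin{equation}\label{id2}
uW_7=vW_6,\qquad zW_7=vW_8,\qquad pW_7=vW_9.
\end{equation}
\end{computation}
\begin{proof}
Substitution gives \eqref{id1}, as well as
\begin{gather*}
u(yt-bs)=vs^2-ry^2,\qquad z(yt-bs)=vst-rby,\\
p(yt-bs)=vt^2-rb^2.
\end{gather*}
This settles (A). In (B) we also have
\[
u\varphi=yp-v\psi,\qquad z\varphi=pb+v(b_2r-b_1t),\qquad y\varphi=b^2+vb_2s.
\]
Together with $p=yy'+up_1+vq_2$, these give
\[
ue_2=ve_1+y'y^2,\qquad ze_2=ve_3+y'by,\qquad pe_2=ve_4+y'b^2.
\]
Since $r=xy'+v\lambda$, we obtain \eqref{id2}.
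\end{proof}

\begin{computation}\label{free}
The graded $\OOO$-algebra defined by \E1--\E9 is free over $\OOO[x,w]$ with basis \eqref{eight}. In particular, $V$ is Cohen--Macaulay and flat over $\CC^2$ with one-dimensional fibers. Outside $V_0$ it is the conic bundle $Q=0$.
\end{computation}
\begin{proof}
Modulo $(u,v,x,w)$, the relations become
\[
yz,\quad z^2,\quad sz,\quad y^3,\quad zt-y^2s,\quad s^2,\quad yt,\quad st,\quad t^2.
\]
By Nakayama's lemma, the eight monomials generate. The free module on them has Hilbert series
\[
\frac{1+2T+2T^2+2T^3+T^4}{(1-T)(1-T^4)}=\frac{1+T}{(1-T)^2}.
\]
After inverting $v$, equations \E1, \E4 and \E7 eliminate $s,t,w$. By \ref{identities}, the only remaining relation is $Q=0$. A conic has the same Hilbert series, so the generators are independent.

Where $u\ne0$, equations \E2, \E3 and \E6 eliminate $s,t,w$. The same comparison of Hilbert series identifies $V$ with $\{Q=0\}$ there.
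\end{proof}

\begin{computation}\label{degenerate}
Degenerate data do not give a germ as in \ref{setup}.
\end{computation}
\begin{proof}
In (A), suppose that $y$ divides $\bar q$ and $\bar b$. All nine equations then vanish to order two at the point $(1:0:\dots:0)$ over the origin. So $V$ has embedding dimension $7$ at a point other than $P$.

In (B), suppose that $c=0$. Along the line $u=v=y=z=s=t=0$, $x=1$, the differentials of \E1--\E5 vanish, and $d\E9=p_1\,d\E6+q_2\,d\E7$. The Jacobian matrix has rank at most $3$, so $V$ is singular along this line.
\end{proof}

\begin{computation}\label{fiber}
Put $u=v=0$. Then $z=0$ on $V_0$, and $P$ is the only point of $V_0$ with $x=0$. In the chart $x=1$, the equations give the following components.

In (A) there are the lines
\[
y=y_0,\quad s=\varepsilon y_0,\quad t=\varepsilon\bar b(1,y_0),\qquad\text{where }\ \bar q(1,y_0)=0,\ \ \varepsilon^2=\bar\lambda(1,y_0).
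\]
If $\bar q(1,0)\ne0$, there is also the curve
\[
C^\vee:\quad y=s=0,\quad\bar qw=t^2-\bar\lambda\bar b^2.
\]

In (B) there are only lines:
\begin{align*}
&y=0,&&t=s(s-b_1),&&s(s-b_1)^2-\bar p_1s+c\bar b_2=0;\\
&y=-c,&&t=b_1(s-b_1)+\bar p_1,&&(s-b_1)^2=\bar p_1+c\bar q_2+c^2\bar\lambda.
\end{align*}
\end{computation}

\begin{computation}\label{jacobian}
We work in the chart $x=1$ and evaluate differentials along a component of $V_0$. A covector is called constant if it does not depend on $w$. Note that $p=0$ on every line.

(i) Along $C^\vee$ we have $p\ne0$. Equations \E2, \E4, \E5 and \E9 can be solved for $u,y,s,w$, so $V$ is smooth there.

(ii) Along a line with $y\ne0$, solve \E1 and \E7 for $z,t$. Then $dz$ is constant and $dt=(w/y)\,dv+\const$. In the coordinates $u,v,y,s,w$ we have
\[
d\E4=t\,dv+b\,dz-y\,dp,\qquad d\E6=w\theta+\const,
\]
where $\theta=du$ in (A) and $\theta=du+dv/y$ in (B). The first covector is constant. Its coefficient of $dy$ is $-y\,\partial\bar q/\partial y$, which is non-zero in (B).

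(iii) Along a line with $y=0$ in (A), nondegeneracy gives $b\ne0$. Solve \E1, \E4 and \E7 for $u,z,s$. Then $du=0$, and in the coordinates $v,y,t,w$ we have
\[
d\E9=w\,dq-2t\,dt+d(\lambda b^2).
\]

(iv) Along a line with $y=0$ in (B), we have $r=c\ne0$. Solve \E2, \E3 and \E6 for $v,y,t$. Then $dv=0$, $dy$ is constant, and $dt=-w\,du+\const$. In the coordinates $u,z,s,w$ we have
\[
d\E8=w\bigl(dz+(s-b_1)\,du\bigr)+\const.
\]

In (A), the four equations used in (ii) or (iii) imply the other five. In (ii) one obtains \E3, \E2, \E5, \E8, \E9, in this order, by multiplying each by $y$ and substituting. In (iii) one obtains \E5, \E2, \E3, \E8, \E6 in the same way, multiplying by $b$.
\end{computation}

\begin{proposition}\label{terminal}
If $V$ has isolated singularities, then it is a $\QQ$-conic bundle. The point $P$ is of type \type{cAx/4} and axial multiplicity $2k+1$, and all other singular points are of type \type{cA}. The lines are of type \type{(IIA)}, and $C^\vee$ is of type \type{(II^\vee)}.
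\end{proposition}
\begin{proof}
By \ref{free}, $V$ is normal and $\OOO_V(-K_V)=\OOO_V(1)$. In the chart $w=1$, equations \E6--\E8 eliminate $u,v,z$. Then \E9 defines a hypersurface whose section $x=0$ is $t^2=y^2+s^{2k+1}$. This hypersurface is normal, so it equals $V^\sharp$. Thus $P$ is a terminal point of the stated type. The preimage of a line in $V^\sharp$ is smooth with parameter $x$, while that of $C^\vee$ has two branches. This identifies the types of the components.

It remains to consider a point $R\ne P$ on a line $L$. By \ref{jacobian}, near $R$ the threefold $V$ lies in a hypersurface $\{\Phi=0\}\subset\CC^4$, in which $L$ is the $w$-axis and
\[
d\Phi|_L=w\theta+\theta'\not\equiv0,\qquad\theta,\theta'\text{ constant}.
\]
In case (ii) we use \E4 to eliminate one more variable. The required non-vanishing is explicit in (B). In (A) it holds because the four equations define $V$, which is generically smooth along $L$.

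If $d\Phi$ vanishes at $R$, where $w=w_0$, then $\theta\ne0$. So the quadratic part of $\Phi$ is $(w-w_0)\theta$ plus a form in the other variables, and it has rank at least $2$. Since $V$ is a union of components of $\{\Phi=0\}$, it is smooth or of type \type{cA} at $R$.
\end{proof}

\begin{example}
Both families occur for every $k$. In (A), let $\bar q(1,y)$ have two distinct non-zero roots at which $\bar\lambda\ne0$. In (B), let the cubic and the quadratic equation for $s$ in \ref{fiber} have simple roots. In both cases $dy$ occurs in the first covector of \ref{jacobian}(ii), and $ds$ occurs with a non-zero constant coefficient in the last covector of \ref{jacobian}(ii) or (iv). So $V$ is smooth along $V_0\setminus\{P\}$. As $\bar q$ has rank $2$, the cover at $P$ is isomorphic to the isolated singularity $t^2=\bar q(x,y)+s^{2k+1}$. The central fiber consists of four lines and $C^\vee$ in (A), and of five lines in (B).
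\end{example}

\end{document}
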